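# An asymptotic formula for the mean order of a permutation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu_n$ be the mean order of an element of $S_n$. We prove an asymptotic formula for $\mu_n$ itself, with relative error $O(n^{-1/17})$. Previously only the leading term of $\log\mu_n$ was known. We also show that $\log\mu_n$ contains a positive secondary term of size $n^{1/4}(\log n)^{3/4}$, produced by cycles whose length is a product of two primes. It follows that the Riemann hypothesis is equivalent to an inequality for $\mu_n$.

## 1. Introduction

Put $\mu_n=\frac1{n!}\sum_{\sigma\in S_n}\operatorname{ord}(\sigma)$ and
$$\lambda(x)=\sum_{j\ge1}\frac{e^{-jx}}j,\qquad h(x)=\log(1+\lambda(x)),\qquad A=\int_0^\infty h(x)\,dx,\qquad c=2\sqrt{2A}=2.9904\ldots$$

### Known results

Erdős and Turán [ET] raised the problem of estimating $\mu_n$. Schmutz [Sc] proved that $\log\mu_n\ll\sqrt{n/\log n}$. Goh and Schmutz [GS] proved that $\log\mu_n\sim c\sqrt{n/\log n}$. The best previous estimate that I know is Stong's [St]:
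$$\log\mu_n=c\sqrt{\frac n{\log n}}+O\Big(\frac{\sqrt n\,\log\log n}{\log n}\Big).$$

Singh [Si] recently studied the sum $V_n$ of the orders of the permutations of odd order, and the signed sum $D_n=\sum_\sigma\operatorname{sgn}(\sigma)\operatorname{ord}(\sigma)$. He found the leading term of $\log(V_n/n!)$ and proved that
$$D_n=-V_n\big(1+O(e^{-0.07\sqrt{n/\log n}})\big).\tag{1}$$
As he recalls, Goh and Schmutz considered an asymptotic formula for $\mu_n$ itself to be probably out of reach. We prove such a formula, and also formulas for $V_n$ and $D_n$.

### New results

The letter $p$ always denotes a prime, and $\varphi$ is Euler's function. Put
$$L=\log n,\quad m=n^{1/4},\quad y=mL^{-3},\quad w=mL^6,\quad \tau=\sqrt{2A/(nL)},\quad I=[\tau/2,2\tau].$$
Let $Q$ be the set of prime powers in $(y,w]$, and let $Q_p$ be the set of powers of $p$ in $Q$. Define
$$\Phi(t)=\sum_ph(pt),\qquad b_d(t)=\frac{\lambda(dt)}d,$$
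$$C_p(t)=1+\sum_{p^k\le w}\varphi(p^k)+\sum_{p^k>w}\varphi(p^k)\big(1-e^{-b_{p^k}(t)}\big),$$
where the last two sums run over $k\ge1$. For $z\in[0,\infty)^Q$ put $u_p=1+\sum_{q\in Q_p}z_q$ and
$$\Psi(t,z)=\sum_pu_p\log\frac{C_p(t)}{u_p}+\sum_{q\in Q}z_q\Big(b_q(t)+\log\frac{z_q}{\varphi(q)}\Big)+\frac12\sum_{q,r\in Q}b_{qr}(t)z_qz_r .$$
Here $0\log 0=0$, and the subscript of $b_{qr}$ is the product $qr$.

**Theorem 1.** *Let $n$ be large. Let $(t,z)$ be any point at which $nt+\Psi(t,z)$ attains its minimum on $I\times[0,\infty)^Q$. Then*
$$\Delta=\det\big(\mathbf 1_{q=r}+b_{qr}(t)\,z_r(1+z_r)\big)_{q,r\in Q}$$
*is positive, and*
$$\mu_n=\frac{e^{nt+\Psi(t,z)}}{t\sqrt{2\pi\,\Phi''(t)\,\Delta}}\,\big(1+O(n^{-1/17})\big).$$

This is a saddle-point formula. Its exponent is the minimum of an explicit function of $n^{1/4+o(1)}$ real variables. The next two theorems describe that exponent by one-variable problems. Put
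$$\bar\Phi(t)=\int_2^\infty\frac{h(ut)}{\log u}\,du,\qquad P(n)=\min_{t>0}\big(nt+\Phi(t)\big),\qquad M(n)=\min_{t>0}\big(nt+\bar\Phi(t)\big).$$
The definition of $M$ does not involve primes.

**Theorem 2.** *We have*
$$\log\mu_n=P(n)+\Big(\frac1{3\sqrt c}+O\Big(\frac{\log\log n}{\log n}\Big)\Big)n^{1/4}(\log n)^{3/4}.$$

**Theorem 3.** *Let $\Theta$ be the supremum of the real parts of the zeros of the Riemann zeta function.*

*(a) The difference $\log\mu_n-M(n)$ is $O(\sqrt n\,e^{-a\sqrt L})$ for some $a>0$. It is $O_\varepsilon(n^{\Theta/2+\varepsilon})$ for every $\varepsilon>0$. In particular, with $A_1=\int_0^\infty h(x)\log x\,dx$,*
$$\log\mu_n=c\sqrt{\frac nL}\Big(1-\frac{\log L+2A_1/A-\log(2A)}{2L}+O\Big(\frac{\log^2L}{L^2}\Big)\Big).$$

*(b) If $\Theta=1/2$, then Theorem 2 holds with $M(n)$ in place of $P(n)$.*

*(c) If $1/2<\beta<\Theta$, then $\log\mu_n-M(n)=\Omega_\pm(n^{\beta/2})$.*

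*Hence the Riemann hypothesis holds if and only if $\mu_n>e^{M(n)}$ for all sufficiently large $n$.*

Theorem 3 is the counterpart of the theorem of Massias, Nicolas and Robin [MNR] on the maximal order in $S_n$; see also [DN]. The bound $\Theta\le7/8$ is claimed in [OA], and Holtz [Ho] reports on a formal proof of the Riemann hypothesis itself. I have not verified these works and do not use them. The first would give the error $O(n^{7/16+\varepsilon})$ in (a). The second would make (b) unconditional.

**Theorem 4.** *In the definitions above, restrict $j$ to odd integers in $\lambda$ and restrict all primes to be odd. Then Theorems 1 and 2 hold for $V_n/n!$ and for $-D_n/n!$, with the factor $1/t$ in Theorem 1 replaced by $\sqrt{2/t}$.*

### Method

Weight each permutation by its order. We show that the prime powers up to $y$ then divide the order with overwhelming probability, and that those above $w$ can be summed over explicitly. The prime powers in $Q$ interact strongly, but only in pairs. We write this interaction as a Gaussian integral and evaluate it at its saddle point. The main estimates are a spectral gap (Lemma 7) and a matching global bound for the integrand (Lemma 8).

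The Gaussian representation is the classical Hubbard–Stratonovich device. Formulas made of a variational term and a determinant occur in work of Barvinok and Hartigan [BH] and McCullagh [Mc]. Yi [Yi] treats dense matching problems with complex Gaussians and absorbs the quadratic term exactly, as we do in Lemma 9. His theorem assumes a fixed scalar factor and a fixed spectral gap, so we prove the version needed here.

## 2. Preliminaries

Throughout, $n$ is large and $N=1/t$. Unless stated otherwise $t\in I$, so $N\asymp m^2L^{1/2}$, and estimates are uniform in $t$. We write $f=\tilde O(g)$ if $|f|\le L^Cg$ for a constant $C$.

For $\operatorname{Re}s=x>0$ and $k=1,2,3$, the series for $\lambda$ gives
$$e^{-x}\le\lambda(x)\asymp e^{-x}\log(2+1/x),\qquad |\lambda^{(k)}(s)|\ll(1+1/x)^ke^{-x}.\tag{2}$$
Hence, for $\operatorname{Re}s=t$ and the same $k$,
$$|b_d^{(k)}(s)|\ll(d+N)^kb_d(t),\qquad |x^kh^{(k)}(x)|\ll e^{-x/2}.\tag{3}$$
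The function $h$ is convex, being the logarithm of a sum of exponentials. So $\Phi$ and $\bar\Phi$ are convex.

Put $\operatorname{Li}(x)=\int_2^xdu/\log u$. We use the following standard facts [In].

* We have $\pi(x)-\operatorname{Li}(x)\ll xe^{-a\sqrt{\log x}}$ for some $a>0$, and $\pi(x)-\operatorname{Li}(x)\ll_\varepsilon x^{\Theta+\varepsilon}$.
* If $\Theta=1/2$, then Chebyshev's function satisfies $\int_2^x(\psi(u)-u)\,du\ll x^{3/2}$.
* (Landau.) Let $f$ be eventually non-negative. If the abscissa of convergence of $\int_1^\infty f(u)u^{-s-1}du$ is finite, it is a singularity of this function.

As $t\to0$,
$$(-1)^k\Phi^{(k)}(t)=\Big(k!A+O\Big(\frac1{\log N}\Big)\Big)\frac{N^{k+1}}{\log N}\qquad(k=0,1,2).\tag{4}$$
Indeed, with $g(x)=x^kh^{(k)}(x)$ we have $\Phi^{(k)}(t)=-N^k\int_0^\infty\pi(Nx)g'(x)\,dx$. Uniformly for $x>0$,
$$\pi(Nx)=\frac{Nx}{\log N}+O\Big(\frac{N(x^{1/2}+x^2)}{\log^2N}\Big).$$
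Now use $|g'(x)|\ll e^{-x/2}/x$ and $\int_0^\infty g=(-1)^kk!A$. The same proof gives (4) for $\bar\Phi$.

If a partition $\omega$ has $k_\ell$ parts equal to $\ell$, put $\operatorname{wt}_s(\omega)=\prod_\ell(e^{-\ell s}/\ell)^{k_\ell}/k_\ell!$. By Cauchy's formula for the size of a conjugacy class,
$$F(s):=\sum_{k\ge0}\mu_ke^{-ks}=\sum_\omega\operatorname{lcm}(\omega)\operatorname{wt}_s(\omega).$$

Put $X=yw=m^2L^3$. We have $b_d(s)=\sum_{d\mid\ell}e^{-\ell s}/\ell$. Let $b_d^*(s)$ be the same sum restricted to $\ell\le X$. Define $C_p^*$ and $\Psi^*$ with $b^*$ in place of $b$. Since $Xt\gg L^{5/2}$, for $\operatorname{Re}s=t$ we have
$$\sum_dd\,|b_d(s)-b_d^*(s)|\le\sum_{\ell>X}\ell e^{-\ell t}\le e^{-L^2}.\tag{5}$$

## 3. Reduction to pair interactions

Call a partition *short* if all its parts are at most $X$. Let $W(\omega)$ be the least common multiple of the parts of $\omega$ and the positive integers up to $y$. Put
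$$F_*(s)=\sum_{\omega\text{ short}}W(\omega)\operatorname{wt}_s(\omega).$$

**Lemma 5.** *For $\operatorname{Re}s=t$ we have $F(s)=F_*(s)+O(e^{-L^2}F_*(t))$.*

*Proof.* Adding a part $\ell$ multiplies the least common multiple by at most $\ell$. So the partitions that are not short contribute at most
$$F_*(t)\Big(\exp\Big(\sum_{\ell>X}e^{-\ell t}\Big)-1\Big)\ll e^{-L^2}F_*(t).$$

For short $\omega$ we have $W(\omega)=\operatorname{lcm}(\omega)$ unless some prime power $q\le y$ divides no part. Fix such a $q$. Let $Z_q$ be the contribution to $F_*(t)$ of the partitions with no part divisible by $q$.

Let $\mathcal R$ be the set of primes in $(mL^3,2mL^3]$, so $|\mathcal R|\asymp mL^2$. A part divisible by $p\in\mathcal R$ equals $jp$ with $j<m$. Let $\omega_p$ consist of the parts divisible by $p$, and let $\omega'$ consist of the parts lying in no $\omega_p$. Then
$$W(\omega)\operatorname{wt}_t(\omega)=U(\omega)\operatorname{wt}_t(\omega')\prod_{p\in\mathcal R}g(\omega_p).$$
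Here $g(\emptyset)=1$, and $g(\omega_p)=p\operatorname{wt}_t(\omega_p)$ otherwise. The number $U(\omega)$ is the least common multiple of $W(\omega')$ and all the cofactors $j$. For each $p\in\mathcal R$,
$$\sum_{\omega_p}g(\omega_p)\le1+p(e^{b_p(t)}-1)\ll L,\qquad g(\{qp\})=\frac{e^{-qpt}}q\ge\frac1{2y}.$$

Let $\omega$ be counted by $Z_q$. For each prime power that divides a cofactor, mark one $p$ for which $\omega_p$ has such a cofactor. At most $m$ primes are marked. Choose any $k=\lceil L^2\rceil$ unmarked primes of $\mathcal R$. For each of them replace $\omega_p$ by the single part $qp$.

This operation does not change $U$. The new partition determines the chosen primes, since the new parts are its only multiples of $q$. So it determines $\omega$ apart from the $k$ discarded $\omega_p$. Double counting gives
$$\binom{|\mathcal R|-\lfloor m\rfloor}k(2y)^{-k}Z_q\le O(L)^kF_*(t).$$
Therefore $Z_q\le O(kyL/|\mathcal R|)^kF_*(t)=O(L^{-2})^kF_*(t)$. Sum over $q\le y$. ∎

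A *complex Gaussian vector* is a complex linear image of a standard real Gaussian vector. Its *covariance* is the matrix $(\mathbb E\,\xi_q\xi_r)$, without conjugation.

Every complex symmetric matrix $J$ is such a covariance. Indeed, Takagi's factorisation gives $J=U\operatorname{diag}(d_i)U^{T}$, where $U$ is unitary and the $d_i$ are the singular values of $J$. With $g$ a standard real Gaussian vector, put
$$x_J=U\operatorname{diag}(d_i^{1/2})\,g.\tag{6}$$

**Lemma 6.** *Let $\xi$ be a complex Gaussian vector with covariance $(b^*_{qr}(s))_{q,r\in Q}$. Then, with all functions evaluated at $s$,*
$$F_*=e^{b_1^*}\;\mathbb E\prod_p\Big(C_p^*-\sum_{q\in Q_p}\varphi(q)\exp\big(-b_q^*-\tfrac12b^*_{q^2}-\xi_q\big)\Big).$$

*Proof.* For short $\omega$,
$$W(\omega)=\prod_{p\le X}\Big(1+\sum_{p^k\le X}\varphi(p^k)-\sum_{y<p^k\le X}\varphi(p^k)\,\mathbf 1[p^k\text{ divides no part}]\Big).$$
Expand the product. Each term corresponds to a set $S$ of pairwise coprime prime powers exceeding $y$. No integer up to $X$ is divisible by three elements of $S$. If it is divisible by two, then both lie in $Q$, because $yw=X$.

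By inclusion and exclusion, the total weight of the short partitions with no part divisible by an element of $S$ is therefore
$$\exp\Big(b_1^*-\sum_{q\in S}b_q^*+\sum_{q,r\in S\cap Q,\ q<r}b_{qr}^*\Big).$$
The exponential of the last sum equals $\mathbb E\prod_{q\in S\cap Q}\exp(-\xi_q-b^*_{q^2}/2)$. Summing over $S$ gives the lemma. ∎

## 4. The saddle point

In this section all functions are evaluated at a fixed $t\in I$.

On $[0,\infty)^Q$ the quadratic part of $\Psi$ is at least $\frac12\sum b_{q^2}z_q^2$, and the other terms grow more slowly. So $\Psi$ attains its minimum in $z$. For the same reason the joint minimum in Theorem 1 exists.

Let $z$ be any minimiser, and put
$$a_q=b_q+\sum_{r\in Q}b_{qr}z_r .$$
For $q\in Q_p$ we have $\partial\Psi/\partial z_q=a_q+\log\frac{z_qC_p}{\varphi(q)u_p}$. This tends to $-\infty$ as $z_q\to0$. So $z_q>0$ and
$$\varphi(q)e^{-a_q}=z_qC_p/u_p .\tag{7}$$
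Since $C_p\ge1+\sum_{q\in Q_p}\varphi(q)$, it follows that
$$\frac{C_p}{u_p}=C_p-\sum_{q\in Q_p}\varphi(q)e^{-a_q}\ge1,\qquad \sum_{q\in Q_p}z_qa_q\le\sum_{q\in Q_p}z_q(e^{a_q}-1)\le1.\tag{8}$$

For $q,r\in Q$ we have $L^{-7}\le qrt\le L^{12}$. By (2), $b_q\asymp L/q$ and $b_{qr}\ll(\log L)/(qr)$. Thus $z_q\le1/a_q\le1/b_q=\tilde O(m)$, and hence $a_q=\tilde O(1)$. Put
$$c_q=\frac{z_q+4}{a_q},\qquad \nu_q=a_q(z_q+4),\qquad K=\big(\sqrt{c_qc_r}\;b_{qr}\big)_{q,r\in Q}.$$
Then
$$z_q(1+z_q)\le c_q=\tilde O(m^2),\qquad 1/c_q=\tilde O(1),\qquad \nu_q=\tilde O(1).\tag{9}$$

If $p\in Q$ is prime, then $Q_p=\{p\}$ and
$$C_p=p+\varepsilon_p,\qquad 0\le\varepsilon_p\le\sum_{k\ge2}\lambda(p^kt)\ll\lambda(p^2t)\ll\log L.\tag{10}$$
Since $pa_p\gg L$, (8) gives $C_p/u_p\le1+\varepsilon_p+pa_p\ll pa_p$. By (7), $a_pz_p\gg e^{-a_p}$. Hence
$$\nu_p\gg e^{-a_p}+a_p\ge1\qquad\text{for primes }p\in Q.\tag{11}$$

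For matrices, $\|\cdot\|$ denotes the operator norm and $\|\cdot\|_1$ the sum of the singular values.

**Lemma 7.** *The entries of $K$ are $\tilde O(1/m)$. Moreover $\|K\|\le1-L^{-C}$ for some constant $C$, and $\|K\|_1=\tilde O(1)$.*

*Proof.* Put $T(q,r)=b_{qr}(z_r+4)/a_q$. Then $\nu_qT(q,r)$ is symmetric, and the entries of $K$ are
$$\sqrt{\nu_q/\nu_r}\;T(q,r)=\sqrt{T(q,r)T(r,q)}.$$
Since $\sum_{r\in Q}b_{qr}\ll(\log L)^2/q=o(b_q)$,
$$T(q,\dagger):=1-\sum_{r\in Q}T(q,r)=\frac{b_q-4\sum_rb_{qr}}{a_q}=(1+o(1))\frac{b_q}{a_q}>0 .$$
So $T(q,\cdot)$ is a probability distribution on $Q\cup\{\dagger\}$.

Divide $(y,w]$ into $\tilde O(1)$ consecutive *blocks* $(x,(1+\eta)x]$, with $\eta\asymp L^{-12}$. By the prime number theorem each block contains at least $m/L^{O(1)}$ primes. By (2), $x|\lambda'(x)|\ll(1+x)\lambda(x)$. So if $q$ and $q'$ lie in the same block or in adjacent blocks, then
$$b_q\asymp b_{q'},\quad b_{qr}\asymp b_{q'r},\quad a_q\asymp a_{q'},\quad T(q,\cdot)\asymp T(q',\cdot).\tag{12}$$
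In the last block $qrt\gg L^{5/2}$ for all $r\in Q$. There $a_q\sim b_q$, so $T(q,\dagger)\ge1/2$.

*The entries.* We have $T(q,r)=b_{qr}\nu_r/(a_qa_r)$. By (9), (11) and (12), $T(q,r)=\tilde O(T(q,p))$ for every prime $p$ in the block of $r$. Summing over these $p$ gives $T(q,r)=\tilde O(1/m)$.

*The norm.* The number $\kappa=\|K\|$ is the Perron eigenvalue of $K$, and hence of $T$. So $\kappa<1$. Let $Tf=\kappa f$ with $f>0$ and $\max f=1$. Put $f(\dagger)=0$ and
$$\mathcal E(q)=\sum_{r\in Q\cup\{\dagger\}}T(q,r)\,(f(r)-f(q))^2 .$$
Expanding the square and using the symmetry of $\nu_qT(q,r)$, we get
$$\sum_q\nu_q\mathcal E(q)\le2(1-\kappa)\sum_q\nu_qf(q)^2=\tilde O\big((1-\kappa)m\big).$$
By (11), the $i$-th block contains a prime $p_i$ with $\mathcal E(p_i)\le\epsilon^2$, where $\epsilon=\tilde O(\sqrt{1-\kappa})$ does not depend on $i$. For $q$ in that block or an adjacent one, (12) and the Cauchy–Schwarz inequality give
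$$|\kappa f(q)-f(p_i)|\le\sum_{r\in Q\cup\{\dagger\}}T(q,r)\,|f(r)-f(p_i)|\ll\epsilon .\tag{13}$$
In particular $f(p_i)\le f(p_{i+1})+O(\epsilon)$. In the last block, the term $r=\dagger$ of $\mathcal E(p_i)$ shows that $f(p_i)\ll\epsilon$. Hence $f(p_i)=\tilde O(\epsilon)$ for all $i$.

Now apply (13) at a point with $f(q)=1$. It gives $\kappa=\tilde O(\sqrt{1-\kappa})$, so $1-\kappa\ge L^{-C}$.

*The trace norm.* Truncate the series for $\lambda(x)$ at $j\le L^{10}$. Replace each exponential by its Taylor polynomial of degree $\lceil L^{23}\rceil$. The resulting polynomial approximates $\lambda$ within $e^{-L^2}$ on $[L^{-7},L^{12}]$. Each matrix $((qrt)^k)_{q,r}$ has rank one. So $K$ is the sum of a matrix of rank $\tilde O(1)$ and a matrix with entries $O(n^{-10})$. Since $\|K\|<1$, this gives $\|K\|_1=\tilde O(1)$. ∎

For $\zeta\in\mathbb C^Q$ put
$$R(\zeta)=e^{-z\cdot\zeta}\prod_p\Big(1+\sum_{q\in Q_p}z_q(1-e^{-\zeta_q})\Big),\qquad \rho_q=\sqrt{c_q}\,|\zeta_q| .$$

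**Lemma 8.** *For all $\zeta$ we have $|R(\zeta)|\le\exp(\frac12\sum_q\rho_q^2)$. If $\sum_q\rho_q^2=\tilde O(1)$ and $\max_q\rho_q=\tilde O(m^{-1/4})$, then*
$$R(\zeta)=\exp\Big(-\frac12\sum_qz_q(1+z_q)\zeta_q^2+\tilde O(m^{-1/4})\Big).$$

*Proof.* Fix $p$, and let sums run over $Q_p$. Put $v=\sum z_q\zeta_q$ and $x_q=|\zeta_q|$. The $p$-th factor is $1+v+E$, where by (8)
$$2|E|\le2\sum z_q(e^{x_q}-1-x_q)\le\sum x_q\frac{e^{x_q}-1}{e^{a_q}-1}.$$
We have $|1+v|\le\exp(\operatorname{Re}v+|v|^2/2)$, and this exponent is at least $-1/2$. Hence
$$|e^{-v}(1+v+E)|\le e^{|v|^2/2}(1+2|E|).$$
By (8) and Cauchy–Schwarz, $|v|^2\le\sum z_qx_q^2/a_q$. Also, for $x\ge0$ and $a>0$,
$$\log\Big(1+x\frac{e^x-1}{e^a-1}\Big)\le\frac{2x^2}a .$$
For $x\le a$ this follows from $(e^x-1)/(e^a-1)\le x/a$. For $x>a$ the left side is at most $\log(1+x^2e^x/a)\le x+x^2/a$.

So $|e^{-v}(1+v+E)|\le\exp(\frac12\sum c_qx_q^2)$. The product over $p$ gives the first claim.

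For the second claim, (9) gives $z_q|\zeta_q|\le\rho_q$ and $|\zeta_q|=\tilde O(\rho_q)$. Also $|Q_p|\ll\log L$. By Taylor expansion,
$$\log(1+v+E)-v=-\frac12\sum z_q\zeta_q^2-\frac12v^2+\tilde O\Big(\sum\rho_q^3\Big).$$
Summed over $p$, the error is $\tilde O(m^{-1/4})$. The square $v^2$ has cross terms only if $|Q_p|\ge2$, which forces $p\le w/y=L^9$. These cross terms total $\tilde O(m^{-1/2})$. ∎

## 5. A Gaussian lemma

For vectors, $|x|$ is the Euclidean norm and $|x|_\infty$ the maximum norm. Matrix logarithms are defined by their power series.

**Lemma 9.** *Let $J$ be a complex symmetric $Q\times Q$ matrix with $\|J\|\le1-L^{-C}$ for some constant $C$. Suppose that $\|J\|_1=\tilde O(1)$ and that the columns of $J$ have norm $\tilde O(m^{-1/2})$. Let $H$ be diagonal with entries in $[0,1]$. Let $f$ be entire on $\mathbb C^Q$, with*
$$|f(x)|\ll\exp\big((1+m^{-1/2})|x|^2/2\big).$$
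*Suppose that $G(x):=f(x)e^{x^THx/2}$ equals $1+\tilde O(m^{-1/4})$ uniformly whenever $|x|=\tilde O(1)$ and $|x|_\infty=\tilde O(m^{-1/4})$. Then*
$$\mathbb Ef(x_J)=\exp\big(-\tfrac12\operatorname{tr}\log(1+JH)\big)\,\big(1+\tilde O(m^{-1/4})\big).$$

*Proof.* Let $\mathcal D$ denote the first factor on the right. Put $J'=(1+JH)^{-1}J$. This matrix is symmetric. It satisfies $\|J'\|_1=\tilde O(1)$, and its columns have norm $\tilde O(m^{-1/2})$. Write $x=x_J$ and $x'=x_{J'}$, as in (6).

Gaussian integration gives $\mathbb Ee^{v\cdot x-x^THx/2}=\mathcal D\,\mathbb Ee^{v\cdot x'}$. Differentiating in $v$, we get
$$\mathbb E\big[\Pi(x)e^{-x^THx/2}\big]=\mathcal D\,\mathbb E\,\Pi(x')\qquad\text{for every polynomial }\Pi.\tag{14}$$

By (6), $|x|^2=\sum d_ig_i^2$. Also
$$\mathbb E|x_q|^2=\sum_i|U_{qi}|^2d_i\le\Big(\sum_i|U_{qi}|^2d_i^2\Big)^{1/2},$$
and the right side is the norm of the $q$-th column of $J$. The same holds for $x'$.

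Choose $S\ge L$, a fixed power of $L$, so that $\|J\|\le1-1/S$, both trace norms are at most $S$, and all columns of $J$ and $J'$ have norm at most $Sm^{-1/2}$. Then $|\mathcal D|\ge e^{-S^2}$. Put
$$\mathcal A=\{v\in\mathbb C^Q:\ |v|\le S^4,\ |v|_\infty\le S^4m^{-1/4}\}.$$
The means of $\exp(|x|^2/(4S))$ and $\exp(|x'|^2/(4S))$ are at most $2$. Together with the Gaussian tail bound for each coordinate, this gives
$$\mathbb P(x\notin\mathcal A)\le e^{-S^6},\qquad \mathbb P(x'\notin\mathcal A)\le e^{-S^6}.$$

Let $G_k$ be the homogeneous part of $G$ of degree $k$. Put $d=\lceil S^3\rceil$ and $\Pi=\sum_{k\le d}G_k$. For $v\in\mathcal A$, apply Cauchy's inequality to $\alpha\mapsto G(\alpha v)-1$ on $|\alpha|=e$. This gives
$$|G-\Pi|\le e^{-d}\quad\text{and}\quad\Pi=1+\tilde O(m^{-1/4})\qquad\text{on }\mathcal A.$$
Since $G\ll1$ on the unit ball, $|G_k(v)|\ll|v|^k$ for all $v$. Hence
$$|\Pi(v)|\ll(1+|v|)^d\le\exp\big(S^4+|v|^2/(8S)\big).$$
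By Cauchy–Schwarz, the event $x'\notin\mathcal A$ contributes $O(e^{S^4-S^6/2})$ to $\mathbb E\,\Pi(x')$. So $\mathbb E\,\Pi(x')=1+\tilde O(m^{-1/4})$.

It remains to compare $f(x)$ with $\Pi(x)e^{-x^THx/2}$. Put $\Gamma=\exp((1+\frac1{2S})|x|^2/2)$. Then
$$\mathbb E\,\Gamma=\prod_i\big(1-(1+\tfrac1{2S})d_i\big)^{-1/2}\le e^{2S^2}.$$
On $\mathcal A$ the two functions differ by at most $e^{-d}\Gamma$. Everywhere both are $O(e^{S^4}\exp((1+\frac1{4S})|x|^2/2))$. By Hölder's inequality, the event $x\notin\mathcal A$ therefore contributes $O(e^{S^4+2S^2-S^5/8})$.

Thus the two expectations differ by $O(e^{-S^3+2S^2})$, which is $O(|\mathcal D|/m)$. Now use (14). ∎

## 6. The generating function

Put $\theta_0=L/m^3$. By (4), $\theta_0^2\,\Phi''(t)\asymp L^{5/2}$.

**Proposition 10.** *Let $t\in I$, let $z$ minimise $\Psi(t,\cdot)$, and define $\Delta$ as in Theorem 1. Then $\Delta>0$ and $\log\Delta=\tilde O(1)$. For $|\theta|\le\theta_0$,*
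$$F_*(t+i\theta)=\frac{1+\tilde O(m^{-1/4})}{t\sqrt\Delta}\exp\Big(\Psi(t,z)+i\theta\,\partial_t\Psi(t,z)-\frac{\theta^2}2\Phi''(t)\Big).$$

*Proof.* Put $s=t+i\theta$. Since $\theta_0X=\tilde O(1/m)$, (5) gives
$$b_d^*(s)=b_d(t)\big(1+\tilde O(1/m)\big)+O(e^{-L^2}).\tag{15}$$
By (2) and (3),
$$C_p^{(k)}(s)=\tilde O(m^{2k}e^{-pt/2})\qquad(k=1,2,3).\tag{16}$$
So $C_p(s)$ and $C_p^*(s)$ both equal $C_p(t)+\tilde O(1/m)$. We use their principal logarithms.

*Step 1: shifting the Gaussian.* Let $B=(b_{qr}^*(s))$. For $q\in Q_p$ put
$$\delta_q=b_q^*(s)+(Bz)_q-a_q+\log\frac{C_p^*(s)}{C_p(t)}+\frac12b_{q^2}^*(s).$$
Let $\xi$ have covariance $B$, and let $g$ be a finite linear combination of exponentials of linear forms. Then
$$\mathbb Eg(\xi)=e^{-z^TBz/2}\,\mathbb E\big[e^{-z\cdot\xi}g(\xi+Bz)\big],$$
as one checks for $g(\xi)=e^{v\cdot\xi}$.

Apply this identity in Lemma 6. By (7), the $p$-th factor becomes
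$$\frac{C_p^*(s)}{u_p}\Big(1+\sum_{q\in Q_p}z_q(1-e^{-\xi_q-\delta_q})\Big).$$
Also by (7),
$$-\sum_qz_qa_q=\sum_qz_q\log\frac{z_q}{\varphi(q)}+\sum_p(u_p-1)\log\frac{C_p(t)}{u_p}.$$
Write $e^{-z\cdot\xi}=e^{z\cdot\delta}e^{-z\cdot(\xi+\delta)}$ and collect terms. We obtain the exact identity
$$F_*(s)=\exp\Big(b_1^*(s)+\Psi^*(s,z)+\frac12\sum_qz_qb_{q^2}^*(s)\Big)\,\mathbb ER(\xi+\delta).\tag{17}$$

*Step 2: the expectation.* Let $J=(\sqrt{c_qc_r}\,b_{qr}^*(s))$ and $H=\operatorname{diag}(z_q(1+z_q)/c_q)$. Take $\xi_q=(x_J)_q/\sqrt{c_q}$.

By (15) and Lemma 7, the entries of $J-K$ are $\tilde O(m^{-2})$. Hence
$$\|J-K\|_1\le|Q|^{3/2}\,\tilde O(m^{-2})=\tilde O(m^{-1/2}).$$
By Lemma 7 and (9), the matrices $J$ and $H$ satisfy the hypotheses of Lemma 9.

By (15), the first three terms of $\delta_q$ sum to $\tilde O(a_q/m)$. The last two terms are $\tilde O(m^{-2})$, since $C_p(t)\ge q$. This is again $\tilde O(a_q/m)$. Therefore
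$$c_q|\delta_q|^2=\tilde O(\nu_q/m^2)=\tilde O(m^{-2}),\qquad\sum_qc_q|\delta_q|^2=\tilde O(1/m).$$
Lemma 8 now shows that $f(x)=R\big((x_q/\sqrt{c_q}+\delta_q)_q\big)$ satisfies the hypotheses of Lemma 9. For the global bound, use $(a+b)^2\le(1+m^{-1/2})a^2+(1+m^{1/2})b^2$.

The power series for the logarithm gives
$$|\operatorname{tr}\log(1+JH)-\operatorname{tr}\log(1+KH)|\le\frac{\|J-K\|_1}{1-\max(\|J\|,\|K\|)}=\tilde O(m^{-1/2}).$$
The matrix $1+KH$ is similar to the matrix defining $\Delta$. The number $\operatorname{tr}\log(1+KH)$ is real and $\tilde O(1)$. So $\Delta>0$, $\log\Delta=\tilde O(1)$, and
$$\mathbb ER(\xi+\delta)=\Delta^{-1/2}\big(1+\tilde O(m^{-1/4})\big).$$

*Step 3: the exponent.* By (15), $e^{b_1^*(s)}=(1+\tilde O(1/m))/t$. By (9) and Lemma 7,
$$z_qb_{q^2}(t)\le\big(c_qb_{q^2}(t)\big)^{1/2}\,b_{q^2}(t)^{1/2}=\tilde O(m^{-3/2}).$$
So the sum over $q$ in (17) is $\tilde O(m^{-1/2})$. By (5), $\Psi^*(s,z)=\Psi(s,z)+O(1/n)$.

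We claim that
$$\partial_s^2\Psi(t,z)=\Phi''(t)+\tilde O(m^5),\qquad\partial_s^3\Psi(s,z)=\tilde O(m^8).\tag{18}$$
First consider the terms of $\Psi$ containing $b_q$ or $b_{qr}$ with $q,r\in Q$. By (3) and (8), their $k$-th derivatives total $\tilde O(m^{2k}\sum_qz_qa_q)=\tilde O(m^{2k+1})$.

By (16) and $u_p\le C_p(t)$, the $k$-th derivative of $u_p\log C_p(s)$ is $\tilde O(m^{2k}e^{-pt/2})$. This proves the second estimate in (18). It also shows that the primes $p\le w$ contribute $\tilde O(m^5)$ to $\partial_s^2\Psi$. By (3), the same is true of their contribution to $\Phi''$.

For $p>w$ we have $u_p=1$ and
$$C_p(t)-1-\lambda(pt)=-b_p+(p-1)(1-e^{-b_p}-b_p)+\sum_{j\ge2}\varphi(p^j)(1-e^{-b_{p^j}}).$$
For $k=0,1,2$, the $k$-th derivative of this expression is $\tilde O(m^{2k}e^{-pt/2}/p)$. So replacing $\log C_p(t)$ by $h(pt)$ for all $p>w$ changes the second derivative by $\tilde O(m^4)$. This proves (18).

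Taylor's theorem now gives the exponent in the proposition, with error $\tilde O(m^5\theta_0^2+m^8\theta_0^3)=\tilde O(1/m)$. ∎

**Lemma 11.** *For $\theta_0\le|\theta|\le\pi$ we have $|F_*(t+i\theta)|\le e^{-L^2}F_*(t)$.*

*Proof.* Put $s=t+i\theta$ and $\alpha=\theta/(2\pi)$. In this proof $\|\cdot\|$ is the distance to the nearest integer.

Let $p\in(N,2N]$. A part of a short partition that is divisible by $p$ equals $jp$ with $j\le y$. So $F_*(s)$ is a power series in $e^{-s}$ with non-negative coefficients, multiplied by
$$\prod_{N<p\le2N}\big(1+p(e^{b_p^*(s)}-1)\big).$$
Each factor has non-negative coefficients, is $O(1)$ at $s=t$, and contains the terms $1+e^{-ps}$. Also $e^{-pt}\ge e^{-2}$. Hence, for a constant $c_0>0$,
$$|F_*(s)|\le F_*(t)\exp\Big(-c_0\sum_{N<p\le2N}\|p\alpha\|^2\Big).$$
If $|\alpha|\le1/(4N)$, the sum is $\gg\theta_0^2N^3/L\gg L^{5/2}$, which suffices.

Let $|\alpha|>1/(4N)$ and $\epsilon=L^{-3}$. It is enough to show that at least half of the primes in $(N,2N]$ satisfy $\|p\alpha\|\ge\epsilon$. Suppose not. Then $\gg N/L$ of them satisfy $\|p\alpha\|<\epsilon$.

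Two of these primes differ by $O(L)$. So $\alpha=a/k+\beta$ with $(a,k)=1$, $k\ll L$ and $k|\beta|<2\epsilon$. There are two cases.

* If $k|\beta|\le1/(4N)$, then $k>1$. So $\|p\alpha\|\ge1/(2k)>\epsilon$ for every prime $p\in(N,2N]$, a contradiction.
* If $k|\beta|>1/(4N)$, note that each of our primes satisfies $\|pk\beta\|<k\epsilon$. The number of integers in $(N,2N]$ with this property is at most $(Nk|\beta|+2)(2\epsilon/|\beta|+1)\ll Nk\epsilon\ll N/L^2$. This is again a contradiction. ∎

## 7. The size of the interaction

Put $\Psi_0(t)=\min_z\Psi(t,z)$ and $Y=\sqrt{N\log N}$. Then $Y\asymp mL^{3/4}$, so $y<Y<w$.

**Proposition 12.** *For $t\in I$,*
$$\Psi_0(t)=\Phi(t)+\frac Y3+O\Big(\frac{Y\log L}L\Big).$$

*Proof.* Write $\mathcal B=Y(\log L)/L$. We use
$$tY^2=\log N,\qquad \log Y=\tfrac12\log N+O(\log L),\qquad \pi(x)=\frac x{\log Y}+O\Big(\frac Y{L^2}\Big)\quad(0\le x\le Y).$$

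*Lower bound.* By Lemma 5 and Proposition 10, $\Psi_0(t)=\log F(t)+\tilde O(1)$. So it suffices to exhibit enough partitions.

Put $k=\lfloor L\rfloor$ and $v=\lfloor\pi(Y)/(2k)\rfloor$. Divide the first $2kv$ primes into $2k$ consecutive groups of size $v$. The primes in group $i$ equal $Y(i/(2k)+O(1/L))$.

For each $i\le k$, choose a bijection between group $i$ and group $2k+1-i$. Take one part $pp'$ for each matched pair. For each prime $p>Y$, take either no part or one part $jp$ with $j\le Y$, using finitely many parts in all.

Different choices give different partitions, each with distinct parts. The least common multiple is at least the product of the matched primes and the chosen primes $p>Y$. Hence
$$F(t)\ge v!^k\exp\Big(-\max\sum_{\text{pairs}}pp't\Big)\prod_{p>Y}\Big(1+\sum_{j\le Y}\frac{e^{-jpt}}j\Big),$$
where the maximum is over the bijections. Since $kv\log N=Y+O(\mathcal B)$, we have $k\log v!=Y/2+O(\mathcal B)$. For every choice of bijections,
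$$\sum_{\text{pairs}}pp't=kv\,tY^2\Big(2\int_0^{1/2}x(1-x)\,dx+O(1/L)\Big)=\frac Y6+O(\mathcal B).$$
Moreover $\sum_{p\le Y}h(pt)\ll\mathcal B$, and
$$\sum_{p>Y}\sum_{j>Y}\frac{e^{-jpt}}j\ll\sum_{p>Y}e^{-Ypt}\ll1 .$$
So the logarithm of the product over $p>Y$ is $\Phi(t)+O(\mathcal B)$. This proves the lower bound.

*Upper bound.* Put $f(x)=\frac t2\max(Y-x,0)^2$. For primes $p\in Q$ take
$$z_p=pv_p,\qquad v_p=\frac{e^{-f(p)}}{1+\lambda(pt)}\ll\frac{e^{-f(p)}}L .$$
Take $z_q=0$ for the other $q\in Q$. We estimate $\Psi(t,z)$ at this point.

The primes $p\le y$ contribute $\sum_{p\le y}\log C_p\ll y$. The primes $p>w$ contribute at most $\sum_{p>w}h(pt)+O(1)$, since $C_p\le1+\sum_{j\ge1}\lambda(p^jt)$.

Apart from the quadratic term, a prime $p\in Q$ contributes
$$\log\frac{C_p}{z_p}-(1+z_p)\log\Big(1+\frac1{z_p}\Big)+z_p\log\frac{C_p}{p-1}+v_p\lambda(pt).$$
By (10), this is at most
$$\log\frac1{v_p}-1+v_p(1+\lambda(pt))+O\Big(\frac Lp+\frac{\varepsilon_p}L\Big)\le h(pt)+f(p)+O\Big(\frac Lp+\frac{\varepsilon_p}L\Big).$$
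Since $\sum_p\varepsilon_p\ll\sum_j\lambda(j^2t)\ll\sqrt N$, the errors total $O(\mathcal B)$. Partial summation gives
$$\sum_pf(p)=t\int_0^Y\pi(x)(Y-x)\,dx=\frac Y3+O(\mathcal B).$$

It remains to bound the quadratic term. By (2),
$$b_{pp'}z_pz_{p'}\ll\frac{\log L}{L^2}\exp\big(-pp't-f(p)-f(p')\big).$$
If $p,p'\le Y$, then
$$pp't+f(p)+f(p')=\tfrac t2\big(Y^2+(p+p'-Y)^2\big)\ge\tfrac12\log N .$$
For every $p$ we have $pYt+f(p)\ge tY^2/2$. So if $p'>Y$, then
$$pp't+f(p)+f(p')\ge\tfrac12\log N+pt(p'-Y).$$
Hence the exponentials sum to
$$\ll N^{-1/2}\Big(Y^2+\sum_{p\in Q}(1+N/p)\Big)\ll L\sqrt N .$$
The quadratic term is therefore $O(\sqrt N(\log L)/L)=O(\mathcal B)$. ∎

## 8. Proofs of Theorems 1, 2 and 4

By (4) and convexity, $nt+\Phi(t)$ has its minimum at a point $t_0=\tau(1+O(\log L/L))$. Let $(t,z)$ be as in Theorem 1.

On $I$ we have $\Phi''\gg m^6$ and $\Psi_0-\Phi=\tilde O(m)$. Comparing the values at $t$ and $t_0$ gives $m^6(t-t_0)^2=\tilde O(m)$. Hence
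$$t=\tau\big(1+O(\log L/L)\big).$$
In particular $t$ is interior to $I$, so $n+\partial_t\Psi(t,z)=0$.

*Proof of Theorem 1.* We have
$$\mu_n=\frac1{2\pi}\int_{-\pi}^\pi e^{n(t+i\theta)}F(t+i\theta)\,d\theta .$$
By Lemma 5, Proposition 10 and Lemma 11, this equals
$$\frac{e^{nt+\Psi(t,z)}}{2\pi t\sqrt\Delta}\Big(\int_{-\theta_0}^{\theta_0}e^{-\theta^2\Phi''(t)/2}\big(1+\tilde O(m^{-1/4})\big)\,d\theta+O(e^{-L^2})\Big).$$
The bracket is $\sqrt{2\pi/\Phi''(t)}\,(1+\tilde O(n^{-1/16}))$. ∎

*Proof of Theorem 2.* By Theorem 1 and Proposition 10, $\log\mu_n=nt+\Psi_0(t)+\tilde O(1)$. By the minimality of $t_0$ and $t$,
$$P(n)+(\Psi_0-\Phi)(t)\le nt+\Psi_0(t)\le P(n)+(\Psi_0-\Phi)(t_0).$$
At both $t$ and $t_0$ we have $Y=c^{-1/2}n^{1/4}L^{3/4}(1+O(\log L/L))$. Apply Proposition 12. ∎

*Proof of Theorem 4.* The generating function of $V_n/n!$ is $F(s)$ restricted to partitions into odd parts. Define $W$ using the odd integers up to $y$, and let $d$ and $\ell$ run over odd integers.

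The new $\lambda$ satisfies (2), and hence (3)–(5) hold. For odd $d$, the function $b_d(s)$ is the sum of $e^{-\ell s}/\ell$ over the odd multiples $\ell$ of $d$, so Lemma 6 holds. The parts used in Lemma 5, Lemma 11 and Proposition 12 are $qp$, $p$, $pp'$ and $jp$. With $q$ and $j$ odd, all of them are odd.

Every step therefore applies, with one change of value. Now
$$e^{b_1(t)}=\sqrt{\coth(t/2)}=\sqrt{2/t}\,(1+O(t)).$$
This proves the result for $V_n$. The result for $D_n$ follows from Singh's theorem (1). ∎

## 9. Proof of Theorem 3

Put $E(t)=\Phi(t)-\bar\Phi(t)$. Partial summation gives
$$E(t)=-\int_2^\infty\big(\pi(u)-\operatorname{Li}(u)\big)\,t\,h'(ut)\,du.\tag{19}$$
By (4), the minimisers defining $P(n)$ and $M(n)$ both equal $\tau(1+O(\log L/L))$. So $|P(n)-M(n)|\le\max_I|E|$.

**(a)** By (3), $|t\,h'(ut)|\ll e^{-ut/2}/u$. The two error bounds follow from (19), the bounds for $\pi-\operatorname{Li}$, and Theorem 2.

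Expanding $1/\log(Nx)$ in the definition of $\bar\Phi$ gives
$$\bar\Phi(t)=N\Big(\frac A{\log N}-\frac{A_1}{\log^2N}+O\Big(\frac1{\log^3N}\Big)\Big).$$
By (4), evaluating $nt+\bar\Phi(t)$ at $\tau$ instead of its minimiser causes a relative error $O(\log^2L/L^2)$. At $\tau$ we have $\log N=\frac12(L+\log L-\log(2A))$. This gives the stated expansion.

**(b)** Assume $\Theta=1/2$, and put $\vartheta(u)=\sum_{p\le u}\log p$. Since $\psi(u)-\vartheta(u)\ll\sqrt u$, we have $\int_2^x(\vartheta(u)-u)\,du\ll x^{3/2}$. Also
$$\pi(u)-\operatorname{Li}(u)=\frac{\vartheta(u)-u}{\log u}+\int_2^u\frac{\vartheta(v)-v}{v\log^2v}\,dv+O(1).$$
Integration by parts yields $\int_2^x(\pi-\operatorname{Li})\ll x^{3/2}/\log x$. Integrating (19) by parts and using (3), we get
$$E(t)\ll\int_2^\infty\frac{e^{-ut/2}}{\sqrt u\,\log u}\,du\ll\frac{\sqrt N}{\log N}\ll n^{1/4}L^{-3/4}.$$
This is absorbed by the error term of Theorem 2.

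**(c)** We first show that the Mellin transform $\hat h(s)=\int_0^\infty h(x)x^{s-1}dx$ has no zero with $\operatorname{Re}s\ge1/2$.

Write $\log(1-\log(1-v))=\sum_{j\ge1}h_jv^j$. Differentiating gives
$$\sum_{j\ge1}jh_jv^{j-1}=\frac1{(1-v)(1-\log(1-v))}=\Big(1-\sum_{k\ge2}\frac{v^k}{k(k-1)}\Big)^{-1}.$$
Consider the random walk from $0$ whose steps equal $k\ge2$ with probability $1/(k(k-1))$. The identity says that $jh_j$ is the probability that this walk visits $j-1$. The walk never visits two consecutive integers. So
$$h_1=1,\qquad h_2=0,\qquad h_j\ge0,\qquad jh_j+(j+1)h_{j+1}\le1 .$$
Hence $\hat h(s)=\Gamma(s)\sum_jh_jj^{-s}$ is holomorphic for $\operatorname{Re}s>0$. Moreover
$$\sum_{j\ge3}h_jj^{-1/2}\le\sum_{j\ge3,\ j\text{ odd}}j^{-3/2}<\frac12\int_1^\infty x^{-3/2}dx=1 .$$
So $\hat h(s)\ne0$ for $\operatorname{Re}s\ge1/2$.

For $\operatorname{Re}s>1$,
$$\int_0^\infty E(t)t^{s-1}dt=\hat h(s)\Big(\sum_pp^{-s}-\int_2^\infty\frac{u^{-s}}{\log u}\,du\Big)=\hat h(s)\big(\log((s-1)\zeta(s))+g(s)\big),$$
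where $g$ is holomorphic for $\operatorname{Re}s>1/2$. The integral over $t\ge1$ is entire. The right side has no singularity on the real ray $s>1/2$.

Let $1/2<\beta<\Theta$. Suppose that one of the functions $t^{-\beta}\pm E(t)$ is non-negative for all small $t$. By Landau's theorem, $\int_0^1E(t)t^{s-1}dt$ is then holomorphic for $\operatorname{Re}s>\beta$. Since $\hat h$ has no zero there, $\log((s-1)\zeta(s))$ extends holomorphically to that half-plane. This contradicts $\beta<\Theta$.

So each of the inequalities $E(t)>t^{-\beta}$ and $E(t)<-t^{-\beta}$ holds for arbitrarily small $t$. In the first case put $x=-\Phi'(t)$. By convexity,
$$P(x)=xt+\Phi(t)>M(x)+t^{-\beta}.$$
In the second case put $x=-\bar\Phi'(t)$. Then
$$M(x)=xt+\bar\Phi(t)>P(x)+t^{-\beta}.$$
In both cases $x\to\infty$ and $1/t\ge\sqrt x$, by (4). Replacing $x$ by $\lfloor x\rfloor$ changes $P$ and $M$ by $O(1)$. Thus $P(n)-M(n)=\Omega_\pm(n^{\beta/2})$. Since $\beta/2>1/4$, Theorem 2 gives (c).

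Finally, if the Riemann hypothesis holds, then (b) gives $\log\mu_n>M(n)$ for all large $n$. If it fails, then (c) gives $\log\mu_n<M(n)$ for infinitely many $n$. ∎
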